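\documentclass{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{axiom}{Axiom}{\bfseries}{\itshape}
\newcommand{\T}{\mathcal{T}}

\title{A Characterization of Strategy-Proofness in Budget Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We characterize strategy-proof rules for dividing a budget among $m\geq 4$ projects when voters have $\ell_1$ preferences and the electorate is variable. We assume continuity and two non-degeneracy axioms that concern only single-minded voters. The strategy-proof rules are then exactly those that solve a fixed point equation $x=g(F(x))$, where $F_j(x)$ is the fraction of voters who want more than $x_j$ for project $j$, and the `grading map' $g$ satisfies strict gross substitutes. The result fails for three projects. Every moving phantom mechanism is a limit of these rules. As applications, we construct unanimous and proportional strategy-proof mechanisms outside the moving phantom class for every number $n\geq2$ of voters, axiomatize the Independent Markets mechanism, and show that the best worst-case distance to the mean in our class is $2-\Theta(1/\sqrt m)$.
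\end{abstract}

\section{Introduction}

On a line, strategy-proofness (SP) under single-peaked preferences is well understood. Moulin \cite{Moulin} showed that the anonymous SP rules based on peaks are medians with phantom voters. Jennings, Laraki, Puppe and Varloot \cite{JLPV} showed that, in a variable electorate, one increasing \emph{grading curve} $g$ describes a consistent and anonymous SP rule for all electorate sizes. The outcome is the point $x$ where $g(F(x))$ crosses $x$, with $F(x)$ the fraction of peaks above $x$.

Dividing a budget between two projects is a problem on a line. With more projects, each voter proposes a division and evaluates outcomes by their $\ell_1$-distance to it. Freeman, Pennock, Peters and Wortman Vaughan \cite{FPPW} found a large SP family for this problem, the \emph{moving phantom mechanisms}, which includes the proportional \emph{Independent Markets} mechanism. Jennings et al.\ single out two open questions: whether these are all the anonymous SP methods, and how to axiomatize Independent Markets. De Berg, Freeman, Schmidt-Kraepelin and Utke \cite{deBerg} answered the first negatively. Their examples led them to suggest that the SP mechanisms might have no concise description.

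\subsection*{Our Contribution}

We show that a concise description exists once the electorate is variable and degenerate rules are set aside.

First, for $m\geq4$ projects, a continuous rule that gives single-minded voters a positive share is SP and responsive iff it solves
\[x=g(F(x))\]
for a map $g$ under which more support for one project strictly lowers the budget of every other project (Theorem \ref{main}). Responsiveness only says that a single-minded voter cannot back a second project for free. No axiom restricts the information that the rule may use. It follows from the axioms that the rule ignores how far a ballot is from the outcome, and also which projects are supported by the same voters. Only $m$ numbers matter.

Second, the maps with gross substitutes form a convex set, and all moving phantom mechanisms arise from such maps (Proposition \ref{phantoms}). Averaging two maps gives a unanimous, neutral and proportional SP mechanism that is not a moving phantom mechanism, for all $n\geq2$ and $m\geq4$ (Theorem \ref{nonphantom}). The unanimous example in \cite{deBerg} has two voters and three projects, and no proportional example was known \cite{Cembrano}.

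Third, we axiomatize Independent Markets by adding consistency and a pairwise form of proportionality (Theorem \ref{IM}).

Fourth, we determine how well these rules can approximate the mean. The optimal worst-case $\ell_1$-distance is $2-\Theta(1/\sqrt m)$, also within the moving phantom class (Theorem \ref{mean}). The previous lower bound for that class was $1-1/m$ \cite{CCP,deBerg}, and the non-trivial upper bounds covered $m\leq6$ \cite{FS}.

We do not characterize all SP mechanisms for a fixed number of voters. Appendix \ref{app-examples} shows that our theorem is false without responsiveness, and false for $m=3$.

\subsection*{Further Related Literature}

When the alternatives form a product set, SP rules decompose into one-dimensional rules \cite{BJ,BGS}. The budget constraint rules out such a decomposition. The study of $\ell_1$ budget aggregation began with the utilitarian rule \cite{LNP,Goel}. Distance to the mean was introduced by Caragiannis, Christodoulou and Protopapas \cite{CCP}, who also showed that it approaches $2$ for particular mechanisms.

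We borrow the phantom function and the fixed point form from \cite{JLPV}, uncompromisingness from Border and Jordan \cite{BJ}, and positive share from Bogomolnaia, Moulin and Stong \cite{BMS}. Theorem \ref{sufficiency} extends the SP theorem of \cite{FPPW}, and its uniqueness argument is the classical one for gross substitutes \cite{ABH}. Lemma \ref{supports} is in the spirit of cancellation arguments for additive representations \cite{Debreu}.

\bigskip

Section 2 presents the model and Section 3 the characterization. Section 4 adds proportionality and consistency. Section 5 studies the distance to the mean, and Section 6 concludes. The Appendix contains the remaining proofs and the counterexamples.

\section{Budget Model, Strategy-Proofness and its Consequences}

The set of projects is $M=\{1,\dots,m\}$, with $m\geq3$. A division is a point of $\Delta=\{x\in\mathbf{R}^m_+:\sum_jx_j=1\}$, and $\Delta^\circ$ is the set of divisions with all entries positive. We write $x(A)=\sum_{j\in A}x_j$. A voter with peak $p\in\Delta$ has utility
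\[u_p(x)=\sum_j\min(p_j,x_j)=1-\tfrac12\|p-x\|_1 .\]
She is \emph{single-minded} if $p$ is a unit vector $e_j$.

A \emph{profile} is a finitely supported probability measure $\mu=\sum_iw_i\delta_{p^i}$ on $\Delta$, where voter $i$ has weight $w_i>0$ and ballot $p^i$. We freely split a voter into smaller voters with the same ballot. A \emph{rule} $\varphi$ maps profiles to $\Delta$. Taking $n$ equal weights gives an anonymous mechanism for each $n$.

\subsection{The Axioms}

\begin{axiom}[Strategy-Proofness: SP]
If $\mu'$ arises from $\mu$ when a voter changes her ballot from $p$ to $q$, then $u_p(\varphi(\mu))\geq u_p(\varphi(\mu'))$.
\end{axiom}

\begin{axiom}[Continuity]
If $\mu^r\to\mu$ weakly, then $\varphi(\mu^r)\to\varphi(\mu)$.
\end{axiom}

Thus small changes of ballots, and arbitrary changes by voters of small weight, have small effects. This plays the role of continuity of the grading curve in \cite{JLPV}. For a continuous rule, SP is equivalent to SP in all electorates with equal weights: let identical voters switch one at a time, and approximate weights by rationals.

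\begin{definition}[Types]
Let $\T$ be the set of nonempty proper subsets of $M$. A ballot $p$ \emph{has type} $A\in\T$ at $x$ if $p_j>x_j$ for $j\in A$ and $p_j<x_j$ for $j\notin A$. It \emph{fits} $A$ at $x$ if these inequalities hold weakly. A profile $\mu$ is \emph{generic} if each of its ballots has a type at $\varphi(\mu)$ and every type occurs.
\end{definition}

Every ballot fits at least one type at every $x$. The outcome of a generic profile lies in $\Delta^\circ$. A ballot that has type $A$ at $x$ keeps that type at all nearby points.

\begin{axiom}[Positive Share]
If $e_j$ is a ballot in $\mu$, then $\varphi_j(\mu)>0$.
\end{axiom}

\begin{axiom}[Responsiveness]
Let $\mu$ be generic with outcome $x$. If a voter with ballot $e_j$ switches to a ballot $q$ with $q_k>x_k$ for some $k\neq j$, then the budget of $j$ strictly decreases.
\end{axiom}

SP already says that the budget of $j$ cannot increase. Responsiveness only excludes equality.

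\subsection{Consequences of the Axioms}

\begin{lemma}[Indifference]\label{indiff}
Let $\varphi$ be SP. Suppose two profiles, with outcomes $x$ and $x'$, differ only in that one voter reports $p$ in the first and $p'$ in the second. If $p$ and $p'$ have type $A$ at both $x$ and $x'$, then $x(A)=x'(A)$.
\end{lemma}

\begin{proof}
We have $u_p(x')-u_p(x)=x'(A)-x(A)=u_{p'}(x')-u_{p'}(x)$. By SP the left side is at most $0$ and the right side is at least $0$. \qed
\end{proof}

On a line this already gives $x=x'$. With more projects, the voter might still shift money inside $A$ or outside $A$, at no cost to herself. The next theorem excludes this.

\begin{theorem}[Uncompromisingness]\label{uncomp}
Let $\varphi$ be continuous, SP and responsive, and let $\mu$ be generic with outcome $x$. The outcome remains $x$ when any number of voters switch to ballots that fit their own types at $x$.
\end{theorem}

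\begin{proof}
See Appendix \ref{app-uncomp}. \qed
\end{proof}

\section{Characterizations of Strategy-Proof Budget Rules}

We first represent a rule by a function of the distribution of types. We then show that, for $m\geq4$, only the total support of each project matters.

\subsection{Phantom Function Representation}

Let $\Pi$ be the set of probability vectors on $\T$, and $\Pi^\circ$ the set of those with all entries positive. A profile \emph{fits} $\pi\in\Pi$ at $x$ if, after splitting voters, each voter can be assigned a type that she fits at $x$, so that type $A$ receives total weight $\pi_A$. The \emph{extreme ballot} $p^A(x)$ is given by
\[p^A_j(x)=x_j+\frac{1-x(A)}{|A|}\quad(j\in A),\qquad p^A_j(x)=0\quad(j\notin A).\]
It has type $A$ at $x$ whenever $x\in\Delta^\circ$. Note that $p^{\{j\}}(x)=e_j$.

\begin{theorem}[Phantom Function]\label{phantomfn}
Let $\varphi$ be continuous, SP and responsive, and satisfy positive share. There is a continuous map $\alpha:\Pi^\circ\to\Delta^\circ$ such that:
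\begin{enumerate}
\item[(a)] every profile that fits $\pi\in\Pi^\circ$ at $\alpha(\pi)$ has outcome $\alpha(\pi)$;
\item[(b)] a generic profile with outcome $x$ and type distribution $\pi$ has $x=\alpha(\pi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\pi\in\Pi^\circ$ let $T_\pi(x)=\varphi\big(\sum_A\pi_A\delta_{p^A(x)}\big)$. This map is continuous on $\Delta$, and by positive share its values lie in $\Delta^\circ$. The linear homotopy from $T_\pi$ to a constant interior map has no fixed point on the boundary. So the Brouwer degree of $x\mapsto x-T_\pi(x)$ at $0$ is $1$.

At a fixed point $x$ the profile of extreme ballots is generic. For $y$ near $x$, each $p^A(y)$ has type $A$ at $x$, so $T_\pi(y)=x$ by Theorem \ref{uncomp}. Every fixed point is therefore isolated and has index $+1$. Hence there is exactly one, which we call $\alpha(\pi)$. The graph of $\alpha$ is closed in $\Pi^\circ\times\Delta$, so $\alpha$ is continuous.

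For (a), apply Theorem \ref{uncomp} to the extreme ballots at $\alpha(\pi)$. For (b), the same theorem lets all voters switch to extreme ballots, so $T_\pi(x)=x$. \qed
\end{proof}

\subsection{Grading Maps}

The \emph{support vector} of $\pi\in\Pi$ is $F(\pi)=\sum_A\pi_A\mathbf 1_A$. Support vectors fill the polytope
\[K=\mathrm{conv}\{\mathbf 1_A:A\in\T\}=\Big\{F\in[0,1]^m:1\leq\sum_jF_j\leq m-1\Big\},\]
and $\Pi^\circ$ is mapped onto its interior $K^\circ$. Let
\[Z(\mu,x)=\{F(\pi):\mu\text{ fits }\pi\text{ at }x\}.\]
Equivalently, $Z(\mu,x)$ consists of the sums $\sum_iw_iz^i$, where $z^i$ is an average of indicator vectors of types that $p^i$ fits at $x$. If no ballot ties with $x$ in any coordinate, its only element lists the fractions of voters who want more of each project.

The set $Z(\mu,x)$ is nonempty and convex. Its graph in $(\mu,x)$ is closed, because fitting is a closed condition and joint distributions of ballots and types form a compact set.

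\begin{definition}[Grading Map]
A \emph{grading map} is a continuous map $g:K^\circ\to\Delta$ that satisfies \emph{gross substitutes}: $g_j$ is weakly decreasing in $F_k$ for all $j\neq k$. It is \emph{strict} if $g_j$ is always strictly decreasing in $F_k$.

For $F\in K$, let $\bar g(F)$ be the set of limit points of $g$ at $F$. A division $x$ is a \emph{solution} of $g$ at $\mu$ if
\[x\in\bar g(F)\quad\text{for some }F\in Z(\mu,x).\]
The map $g$ \emph{generates} $\varphi$ if $\varphi(\mu)$ is the only solution at every $\mu$.
\end{definition}

Of course $\bar g(F)=\{g(F)\}$ on $K^\circ$. A strict grading map takes its values in $\Delta^\circ$.

\begin{lemma}[Substitutes]\label{subst}
Let $g$ be a grading map, $B\subseteq M$, and $F,F'\in K^\circ$ with $F'\geq F$ on $B$ and $F'\leq F$ outside $B$. Then $g(F')(B)\geq g(F)(B)$. The inequality is strict if $g$ is strict, $B\in\T$ and $F'\neq F$. If $g$ extends continuously to $K$, the weak inequality holds on $K$.
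\end{lemma}

\begin{proof}
Follow the segment from $F$ to $F'$ by a fine staircase inside $K^\circ$. Raising a coordinate in $B$ lowers every $g_j$ with $j\notin B$. Lowering a coordinate outside $B$ raises every $g_j$ with $j\in B$. For the last claim, contract $F$ and $F'$ towards an interior point and pass to the limit. \qed
\end{proof}

\begin{theorem}[Grading Maps Give SP Rules]\label{sufficiency}
\begin{enumerate}
\item[(a)] A grading map has a solution at every profile. If it extends continuously to $K$, the solution is unique, so the map generates a rule.
\item[(b)] A rule generated by a grading map is continuous and SP.
\item[(c)] Suppose the map is also strict. At a generic profile with outcome $x$, a voter with peak $p$ strictly loses by any ballot $q$ with $(q_k-x_k)(p_k-x_k)<0$ for some $k$. In particular, the rule is responsive.
\end{enumerate}
\end{theorem}

\begin{proof}
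Suppose first that $g$ is continuous on $K$. Kakutani's theorem, applied to $(x,F)\mapsto\{g(F)\}\times Z(\mu,x)$, gives a solution.

Let $x=g(F)$ and $x'=g(F')$ be solutions at two profiles. Consider a voter who casts the same ballot in both. If $x'_j>x_j$, she contributes no more to $F'_j$ than to $F_j$, since $p_j\geq x'_j$ implies $p_j>x_j$. Likewise, if $x'_j<x_j$, she contributes at least as much.

If the two profiles are equal, put $B=\{j:x'_j<x_j\}\cup\{j:F'_j>F_j\}$. Lemma \ref{subst} gives $x'(B)\geq x(B)$. But $B$ contains all coordinates that decrease and none that increases. Hence $x'=x$.

Now let the second profile arise from a lie by a voter with peak $p$. Put
\[U=\{j:x'_j>x_j,\ p_j>x_j\},\qquad D=\{j:x'_j<x_j,\ p_j<x_j\}.\]
When truthful, she contributes fully on $U$ and nothing on $D$. So $F'\leq F$ on $U$ and $F'\geq F$ on $D$. Lemma \ref{subst} applies to $B=D\cup\{j:F'_j>F_j\}$, which is disjoint from $U$. Her gain on a project outside $U$ is at most $0$, and her gain on a project $j\notin D$ is at most $x'_j-x_j$. Therefore
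\[u_p(x')-u_p(x)\leq x'(M\setminus B)-x(M\setminus B)\leq0 .\]

For a general $g$, fix $F^\circ\in K^\circ$ and let $g_\varepsilon(F)=g((1-\varepsilon)F+\varepsilon F^\circ)$. This grading map is continuous on $K$, so it generates an SP rule $\varphi_\varepsilon$. Every limit point of $\varphi_\varepsilon(\mu)$ as $\varepsilon\to0$ is a solution of $g$. This completes (a). If $g$ generates $\varphi$, then $\varphi_\varepsilon\to\varphi$ pointwise, so $\varphi$ is SP. It is continuous because the solutions have a closed graph. This proves (b).

For (c), let the voter have type $A$. Here $Z(\mu,x)=\{F\}$ with $F\in K^\circ$. By SP it suffices to show that she loses when only a small part $\eta$ of her weight lies. The new outcome $x'$ is then close to $x$, and all truthful ballots keep their types. Thus $x'=g(F')$ with $F'=F+\eta(z-\mathbf 1_A)\in K^\circ$, where $z\in K$ differs from $\mathbf 1_A$ in coordinate $k$. Lemma \ref{subst} with $B=M\setminus A$ gives $u_p(x')-u_p(x)=x'(A)-x(A)<0$. \qed
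\end{proof}

\subsection{Grading Map Characterization}

\begin{theorem}[Grading Map Characterization]\label{main}
Let $m\geq4$, and let $\varphi$ satisfy positive share. Then $\varphi$ is continuous, SP and responsive iff it is generated by a strict grading map. That map is unique.
\end{theorem}

Sufficiency is Theorem \ref{sufficiency}. For necessity, let $\alpha$ be the phantom function of $\varphi$. We write $[A]$ for the unit vector of $\mathbf R^{\T}$ indexed by $A$.

\begin{lemma}[Adding Support]\label{flip}
Let $j\neq k$. Along any segment $\pi+t([\{j,k\}]-[\{j\}])$ in $\Pi^\circ$, $\alpha_j$ is strictly decreasing in $t$ and $\alpha_k$ is strictly increasing.
\end{lemma}

\begin{proof}
Take the extreme ballots at $x=\alpha(\pi)$ with weights $\pi$. Move a small weight $t>0$ from $e_j$ to $p^{\{j,k\}}(x)$. The new profile is generic, so its outcome is $x'=\alpha(\pi+t([\{j,k\}]-[\{j\}]))$. Responsiveness gives $x'_j<x_j$. SP for a voter with peak $p^{\{j,k\}}(x)$ gives $x'_j+x'_k\geq x_j+x_k$, so $x'_k>x_k$. This holds at every point of the segment, and $\alpha$ is continuous, which proves the claim. \qed
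\end{proof}

Say that two type distributions \emph{agree off $k$} if they induce the same distribution of $A\setminus\{k\}$.

\begin{lemma}[Changing One Project]\label{column}
Fix $\pi\in\Pi^\circ$ and $k$. If $\pi'$ is close enough to $\pi$ and agrees with it off $k$, then $d=\alpha(\pi')-\alpha(\pi)$ is either zero or satisfies $d_jd_k<0$ for all $j\neq k$.
\end{lemma}

\begin{proof}
Let $x=\alpha(\pi)$. We first claim that if $\pi'$ and $\pi''$ are close to $\pi$, agree off $k$, and have $\alpha_k(\pi')=\alpha_k(\pi'')=c$, then $\alpha(\pi')=\alpha(\pi'')$.

Couple $\pi'$ and $\pi''$ so that the two types of each voter are either equal, or are $C$ and $C\cup\{k\}$ in some order. A voter with equal types $A$ gets the ballot $p^A(x)$. Any other voter gets the ballot with
\[p_k=c,\qquad p_j=x_j+\frac{1-x(C)-c}{|C|}\quad(j\in C),\]
and zeros elsewhere. Since $C\cup\{k\}\neq M$, we have $x(C)+x_k<1$. So this ballot fits both $C$ and $C\cup\{k\}$, at both $\alpha(\pi')$ and $\alpha(\pi'')$. The resulting profile fits $\pi'$ at $\alpha(\pi')$ and $\pi''$ at $\alpha(\pi'')$. Theorem \ref{phantomfn}(a) proves the claim.

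Now fix $j\neq k$. By Lemma \ref{flip} and the intermediate value theorem, there is a small $t$, with the sign of $d_k$, such that $\pi''=\pi+t([\{j,k\}]-[\{j\}])$ has $\alpha_k(\pi'')=\alpha_k(\pi')$. By the claim, $\alpha(\pi')=\alpha(\pi'')$. If $t=0$ then $d=0$. Otherwise Lemma \ref{flip} gives $d_jd_k<0$. \qed
\end{proof}

\begin{lemma}[Only Supports Matter]\label{supports}
If $m\geq4$, then $\alpha(\pi)$ depends only on $F(\pi)$.
\end{lemma}

\begin{proof}
For distinct $j,k$ and a nonempty proper subset $A$ of $M\setminus\{j,k\}$, define the \emph{swap}
\[\sigma=[A\cup\{j\}]+[A\cup\{k\}]-[A]-[A\cup\{j,k\}].\]
The distribution $\pi+t\sigma$ agrees with $\pi$ off $k$, and also off $j$. Suppose that $|t|$ is small and $d=\alpha(\pi+t\sigma)-\alpha(\pi)\neq0$. Take a third project $l$. By Lemma \ref{column}, the products $d_jd_k$, $d_ld_k$ and $d_ld_j$ are all negative, which is impossible. So $\alpha$ is locally constant, hence constant, along every segment of $\Pi^\circ$ in the direction of a swap.

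Next we show that the swaps span all directions that preserve total weight and the support vector. Let $f\in\mathbf R^{\T}$ be orthogonal to all swaps. The increment $f(A\cup\{j\})-f(A)$ is defined for the nonempty proper subsets $A$ of $M\setminus\{j\}$. It does not change when one element is added to $A$ within this family. As $m-1\geq3$, the family is connected by adding and removing single elements. So the increment is a constant $c_j$. The family $\T$ is connected in the same way, so $f(A)=b+\sum_{j\in A}c_j$ for some $b$. Taking orthogonal complements gives the assertion.

Two points of $\Pi^\circ$ with the same support vector are joined by a segment in $\Pi^\circ$. Following it by a fine staircase of swaps shows that $\alpha$ has the same value at both. \qed
\end{proof}

\begin{proof}[of Theorem \ref{main}]
Define $g:K^\circ\to\Delta^\circ$ by $g(F(\pi))=\alpha(\pi)$. It is well defined by Lemma \ref{supports}, and continuous because $F:\Pi^\circ\to K^\circ$ is an open map. The direction in Lemma \ref{flip} raises $F_k$ and no other support, so $g$ is a strict grading map.

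Solutions exist by Theorem \ref{sufficiency}(a). It remains to show that every solution $x$ at a profile $\mu$ equals $\varphi(\mu)$. Choose $F\in Z(\mu,x)$ and $F^r\in K^\circ$ with $F^r\to F$ and $x^r=g(F^r)\to x$. Write $\mu=\sum_iw_i\delta_{p^i}$, where $p^i$ fits $A_i$ at $x$ and $F=\sum_iw_i\mathbf 1_{A_i}$.

There are ballots $p^{i,r}\to p^i$ that fit $A_i$ at $x^r$. Indeed, outside $A_i$ take $\min(p^i_j,x^r_j)$. On $A_i$ take $x^r_j$, and share the remaining budget in proportion to $p^i_j-x_j$, or equally if $p^i=x$.

Near $F$, the polytope $K$ coincides with a cone with apex $F$. So we can write $F^r=(1-\varepsilon_r)F+\varepsilon_rG^r$ with $G^r\in K^\circ$ and $0<\varepsilon_r\to0$. Let $\rho^r$ consist of the extreme ballots at $x^r$, with weights in $\Pi^\circ$ whose support vector is $G^r$. The profile
\[\mu^r=(1-\varepsilon_r)\sum_iw_i\delta_{p^{i,r}}+\varepsilon_r\rho^r\]
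fits at $x^r$ a distribution in $\Pi^\circ$ with support vector $F^r$. By Theorem \ref{phantomfn}(a), $\varphi(\mu^r)=x^r$. Since $\mu^r\to\mu$, continuity gives $\varphi(\mu)=x$.

For uniqueness, suppose that a strict $g'$ generates $\varphi$, and let $x=g'(F(\pi))$ with $\pi\in\Pi^\circ$. The extreme ballots at $x$ with weights $\pi$ form a generic profile with outcome $x$. So $x=\alpha(\pi)$ by Theorem \ref{phantomfn}(b). \qed
\end{proof}

\begin{remark}
By Theorem \ref{sufficiency}(c), strict incentives for single-minded voters imply strict incentives for all voters to report the correct directions.
\end{remark}

\subsection{Moving Phantoms as Grading Maps}

A moving phantom mechanism for $n$ voters \cite{FPPW} is given by continuous, weakly increasing functions $f_0\geq\dots\geq f_n$ from $[0,1]$ to $[0,1]$, with $f_a(0)=0$ and $f_a(1)=1$. Project $j$ receives the median of the $n$ amounts proposed for it and the phantoms $f_0(t),\dots,f_n(t)$, where $t$ is chosen so that these medians sum to $1$.

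Two grading maps that are continuous on $K$ will be useful:
\[g^{IM}_j(F)=\frac{F_j}{\sum_lF_l},\qquad g^{L}_j(F)=\max(F_j-\lambda,0),\]
where $\lambda=\lambda(F)$ makes the entries sum to $1$. By the median argument below, they generate Independent Markets \cite{FPPW} and the Ladder mechanism \cite{FS}. The map $g^{IM}$ is strict, and its rule satisfies positive share.

\begin{proposition}\label{phantoms}
Every moving phantom mechanism for $n$ voters is the restriction of a rule generated by a grading map that is continuous on $K$. Every rule generated by such a map is a pointwise limit of rules satisfying all four axioms.
\end{proposition}

\begin{proof}
Let $h_t:[0,1]\to[0,1]$ interpolate linearly the values $h_t(a/n)=f_{n-a}(t)$. Put $g_j(F)=h_t(F_j)$, with $t$ chosen so that the entries sum to $1$. All entries are weakly increasing in $t$, so $g(F)$ does not depend on the choice. The graph of $g$ is closed, so $g$ is continuous. When $F_k$ rises, $t$ can be chosen weakly smaller, which gives gross substitutes.

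Let $x$ be the solution at a profile of $n$ equal voters. Suppose $a$ voters propose more than $x_j$ for $j$, and $b$ voters propose at least $x_j$. Then $a/n\leq F_j\leq b/n$, so $f_{n-a}(t)\leq x_j\leq f_{n-b}(t)$. At most $n$ of the $2n+1$ votes and phantoms lie above $x_j$, and at most $n$ lie below. So $x_j$ is their median.

For the second claim, $(1-\varepsilon)g+\varepsilon g^{IM}$ is a strict grading map whose rule satisfies positive share. As $\varepsilon\to0$, its solutions converge to the unique solution of $g$. \qed
\end{proof}

\section{Additional Properties: Proportionality and Consistency}

\subsection{Proportionality}

A rule is \emph{proportional} if it returns the mean whenever all voters are single-minded. It is \emph{unanimous} if $\varphi(\delta_p)=p$, and \emph{neutral} if it commutes with permutations of the projects. With two projects, SP and proportionality single out the linear median \cite{FPPW,JLPV}. With more projects, they do not even force a moving phantom mechanism.

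\begin{theorem}[Beyond Moving Phantoms]\label{nonphantom}
Let $m\geq4$. The rule generated by $g=\frac12(g^{IM}+g^L)$ satisfies all four axioms and is neutral, unanimous and proportional. For no $n\geq2$ is its restriction to $n$ voters a moving phantom mechanism.
\end{theorem}

\begin{proof}
The map $g$ is strict, symmetric and continuous on $K$, and $g_j>0$ when $F_j>0$. It is the identity on $\Delta\subseteq K$. If $\mu$ is single-minded or unanimous and has mean $x$, then $x\in Z(\mu,x)$, so $x$ is the outcome. This proves the first statement.

Let $F=(1,\frac1n,a,b,0,\dots,0)$ with $\frac25<a<\frac12$ and $0<b<\frac1{10}$, and let $x=g(F)$. Give one voter the ballot $p^{\{1,2\}}(x)$, and the other $n-1$ voters the ballot $(x_1+x_2,0,x_3,x_4,0,\dots,0)$. The latter tie with $x$ on projects $3$ and $4$, and $a,b\leq1-\frac1n$. So $F\in Z(\mu,x)$, and the outcome is $x$.

All votes on project $1$ exceed $x_1$. On project $2$, one vote is above $x_2$ and the others are below. A moving phantom mechanism returning $x$ must therefore have $f_0(t)=x_1$ and $f_{n-1}(t)=x_2$. So the pairs $(x_1,x_2)$ would be totally ordered as $(a,b)$ varies.

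However, with $s=1+\frac1n+a+b$ and $\lambda=\max\{\frac a2,\frac13(a+\frac1n)\}$,
\[2x_1=\frac1s+1-\lambda,\qquad 2x_2=\frac1{ns}+\max\Big(\frac1n-\lambda,0\Big).\]
The pair $(1/s,\lambda)$ covers an open set. On either side of $\lambda=1/n$, the pair $(x_1,x_2)$ is an invertible affine function of it. So $(x_1,x_2)$ covers an open set too, which is not totally ordered. \qed
\end{proof}

\subsection{Combining Consistency and Proportionality}

The first axiom below is due to Smith \cite{Smith} and Young \cite{Young}. The second applies proportionality to each pair of projects.

\begin{axiom}[Consistency]
If $\varphi(\mu)=\varphi(\mu')=x$, then every mixture of $\mu$ and $\mu'$ has outcome $x$.
\end{axiom}

\begin{axiom}[Pairwise Proportionality]
Suppose every ballot gives $j$ either $0$ or $1$, and likewise for $k$. Then the outcome $x$ satisfies $x_j\,\mu(\{e_k\})=x_k\,\mu(\{e_j\})$.
\end{axiom}

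\begin{theorem}[Independent Markets]\label{IM}
Let $m\geq4$. Independent Markets is the only rule that satisfies the four axioms of Section 2, consistency and pairwise proportionality.
\end{theorem}

\begin{proof}
Independent Markets selects $x$ iff $Z(\mu,x)$ contains a positive multiple $sx$ of $x$. This condition is preserved by mixtures. If every ballot gives $j$ either $0$ or $1$, then $sx_j=\mu(\{e_j\})$, which gives pairwise proportionality.

Conversely, let $g$ be the map given by Theorem \ref{main}. Let $V$ be the open set of $F\in K^\circ$ in which any three coordinates sum to less than $1$. Take $F\in V$, put $x=g(F)$, and fix $j\neq k$. With $w=1-F_j-F_k$, the vector $(F_l/w)_{l\neq j,k}$ has entries in $(0,1)$ and sum above $1$. It is therefore an average of indicator vectors of nonempty subsets $A$ of $M\setminus\{j,k\}$. Distribute weight $w$ accordingly over the ballots $p^A(x)$, and put weights $F_j$ and $F_k$ on $e_j$ and $e_k$. This profile has outcome $x$, so $x_jF_k=x_kF_j$. Hence $g=g^{IM}$ on $V$.

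Now take any $F\in K^\circ$ and let $x=g(F)$. Since $m\geq4$ and $x\in\Delta^\circ$, we have $tx\in V$ for $t$ slightly above $1$, and then $g(tx)=x$. Apply consistency to two generic profiles with outcome $x$ and support vectors $F$ and $tx$. It shows that $g=x$ on the segment between these vectors. Points of the segment near $tx$ lie in $V$, so they are multiples of $x$. Hence $F$ is a multiple of $x$, and $g(F)=g^{IM}(F)$. \qed
\end{proof}

\section{Approximating the Mean}

Let $\bar\mu=\sum_iw_ip^i$ be the mean ballot. The distance between two divisions is never more than $2$.

\begin{theorem}[Optimal Distance to the Mean]\label{mean}
Let $n=\lfloor\sqrt m\rfloor$. Every rule generated by a grading map, and hence every moving phantom mechanism, has a profile of $n$ equal voters with
\[\|\varphi(\mu)-\bar\mu\|_1\geq2-\frac4n .\]
Independent Markets satisfies $\|\varphi(\mu)-\bar\mu\|_1\leq2-\frac{2}{\sqrt m+1}$ at every profile.
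\end{theorem}

\begin{proof}
Partition $M$ into blocks $B_1,\dots,B_n$ of size at least $n$. Let $p^i$ be uniform on $B_i$, and let $x$ be the outcome. Choose $j_i\in B_i$ with the smallest budget, so that $x_{j_i}\leq x(B_i)/|B_i|\leq p^i_{j_i}$. Let $q^i$ give $\min(p^i_j,x_j)$ to each $j\neq j_i$, and the rest to $j_i$.

If $x_{j_i}=p^i_{j_i}$, then $x=p^i=q^i$. In all cases, $q^i$ fits at $x$ every type that $p^i$ fits. So $x$ is also the outcome of the profile $\mu$ of the ballots $q^i$. Outside $\{j_1,\dots,j_n\}$ we have $\bar\mu_j\leq x_j/n$. Thus
\[u_{\bar\mu}(x)\leq\frac1n+\sum_ix_{j_i}\leq\frac2n,\]
which is the lower bound.

For Independent Markets, let $F=sx\in Z(\mu,x)$. Voters assigned to support $j$ propose at least $x_j$, and the others propose at most $x_j$. So $sx_j^2\leq\bar\mu_j\leq(s+1)x_j$. Also $sx_j^2\leq x_j$. Hence
\[u_{\bar\mu}(x)\geq\max\Big\{s\sum_jx_j^2,\ \frac1{s+1}\Big\}\geq\max\Big\{\frac sm,\ \frac1{s+1}\Big\}\geq\frac1{\sqrt m+1}.\]
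This is the upper bound. \qed
\end{proof}

\section{Conclusion}

With four or more projects, continuous and non-degenerate SP rules have the same form as on a line. The increasing grading curve becomes a map with gross substitutes, and moving phantom mechanisms come from maps that treat each project separately up to one normalizing parameter.

Three problems remain open. One is to characterize the rules for three projects, where Appendix \ref{app-examples} exhibits additional ones. Another is to describe the non-responsive rules, and the SP mechanisms for a fixed electorate. The last is to decide whether any SP mechanism outside our class can keep its distance to the mean bounded away from $2$ as $m$ grows.

\appendix

\section{Proof of Theorem \ref{uncomp}}\label{app-uncomp}

Throughout, $\varphi$ is continuous, SP and responsive. A \emph{quiet move of type $A$} is a pair of generic profiles $(\mu,\mu')$, with outcomes $x$ and $x'$, such that:
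\begin{itemize}
\item they differ only in the ballot of one voter, whose old and new ballots both have type $A$;
\item every ballot in $\mu$ or $\mu'$ has the same type at $x$ as at $x'$.
\end{itemize}
By Lemma \ref{indiff}, $x(A)=x'(A)$. We will show that $x=x'$. The idea is that a voter who could shift $x_k$ would be changing the types of other voters whose ballots lie near $x_k$, and this would affect her own utility.

\begin{lemma}\label{path}
Let $\mathcal S\subseteq\T$, and suppose that no quiet move with type in $\mathcal S$ changes the outcome. Then Theorem \ref{uncomp} holds when only voters with types in $\mathcal S$ switch.
\end{lemma}

\begin{proof}
Let one voter move along the segment from her ballot to another ballot of the same type at $x$. The set of times at which the outcome is $x$ contains the starting time and is closed. It is also open, because the profiles at such a time and at a nearby time form a quiet move. So the final outcome is $x$. The final profile is generic, and we can repeat with the next voter. A ballot that only fits the type is a limit of ballots that have it, so continuity finishes the proof. \qed
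\end{proof}

For a fixed project $k$ and $l\neq k$, write $y_l(c)=(1-c)e_l+ce_k$.

\begin{lemma}\label{single}
A quiet move of type $\{j\}$ does not change the outcome.
\end{lemma}

\begin{proof}
Suppose $x'\neq x$. As $x'_j=x_j$, there is $k\neq j$ with $x'_k>x_k$. Choose $c\in(x_k,x'_k)$ and put $y=y_j(c)$. Both $e_j$ and $y$ have type $\{j\}$ at $x'$. For $b\in\{e_j,y\}$ and small $\theta>0$, let
\[X(b)=\varphi((1-\theta)\mu+\theta\delta_b),\qquad X'(b)=\varphi((1-\theta)\mu'+\theta\delta_b).\]
These are close to $x$ and $x'$ respectively. Lemma \ref{indiff} for the moving voter gives $X_j(b)=X'_j(b)$ for both $b$. Lemma \ref{indiff} for the added voter gives $X'_j(e_j)=X'_j(y)$. Hence $X_j(e_j)=X_j(y)$. But $(1-\theta)\mu+\theta\delta_{e_j}$ is generic and $y_k>X_k(e_j)$. This contradicts responsiveness. \qed
\end{proof}

By Lemmas \ref{path} and \ref{single}, Theorem \ref{uncomp} holds for voters of singleton type. We now use these voters to test the others.

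Fix $k$. Call a generic profile \emph{anchored} if every $e_l$ is one of its ballots. Let $\mu$ be anchored with outcome $x$. A \emph{$\delta$-perturbation} of $\mu$ makes finitely many transfers, of total weight less than $\delta$, each from some $e_l$ with $l\neq k$ to a ballot $y_l(c)$ with $|c-x_k|<\delta$. Its outcome tends to $x$ uniformly as $\delta\to0$, by continuity. Call $B\in\T$ \emph{blind at $\mu$} if, for some $\delta>0$, every $\delta$-perturbation has an outcome $z$ with $z(B)=x(B)$.

\begin{lemma}\label{blind}
If $(\mu,\mu')$ is a quiet move of type $A$, $\mu$ is anchored, and $x'_k>x_k$, then $A$ is blind at $\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{single}, $|A|\geq2$, so the moving voter is not single-minded. Make the same transfers in $\mu$ and in $\mu'$. For small $\delta$, every new ballot $y_l(c)$ has $c<x'_k$, so it has type $\{l\}$ at $x'$. The perturbed $\mu'$ therefore still has outcome $x'$. The perturbed $\mu$ has an outcome $z$ close to $x$. Lemma \ref{indiff} for the moving voter gives $z(A)=x'(A)=x(A)$. \qed
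\end{proof}

\begin{lemma}\label{noblind}
No set is blind at any anchored profile.
\end{lemma}

\begin{proof}
Suppose otherwise. Choose an anchored $\mu$ with the largest number of blind sets, and let $x$ be its outcome.

A set that is blind at $\mu$ is also blind at every sufficiently small generic perturbation of $\mu$, because small perturbations of the latter are small perturbations of $\mu$. By maximality, such a perturbation has exactly the same blind sets as $\mu$. So we can fix $\delta>0$, smaller than the weight of each $e_l$, such that every $\delta$-perturbation, with outcome $z$, has these properties:
\begin{enumerate}
\item[(i)] $z(B)=x(B)$ for every set $B$ that is blind at $\mu$;
\item[(ii)] the ballots of $\mu$ keep their types at $z$, and $z_l<1-x_k-\delta$ for all $l\neq k$;
\item[(iii)] if it is generic, it is anchored and has the same blind sets as $\mu$.
\end{enumerate}

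Fix $c^*\in(x_k,x_k+\delta)$ and $0<\eta<\delta/m$. For $l\neq k$, transfer weight $\eta$ from $e_l$ to $y_l(c^*)$, and let $z$ be the outcome. Responsiveness gives $z_l<x_l$. SP for a voter with peak $y_l(c^*)$ gives $z_l+z_k\geq x_l+x_k$. Hence $z_k>x_k$. By the intermediate value theorem, there are a common $c\in(x_k,c^*)$ and weights $\eta_l\in(0,\eta]$ such that, for each $l\neq k$, transferring $\eta_l$ from $e_l$ to $y_l(c^*)$ gives project $k$ exactly $c$.

Let $L$ be the set of $l\neq k$ such that $\{l,k\}$ is not blind at $\mu$. We construct a $\delta$-perturbation whose outcome $v$ satisfies
\begin{equation}\label{target}
v_k=c\qquad\text{and}\qquad v_l<x_l\quad\text{for all }l\in L.
\end{equation}
If $L$ is empty, any one of the transfers just described will do. Otherwise, let $\mu^*$ transfer $\eta_l$ from $e_l$ to $y_l(c)$ for all $l\in L$ at once, and put $v=\varphi(\mu^*)$.

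Fix $l\in L$. For $t\in[c,c^*]$, let $\mu_t$ transfer only $\eta_l$, from $e_l$ to $y_l(t)$. We know that $\varphi_k(\mu_{c^*})=c$. Suppose that $t>c$ and $\varphi_k(\mu_t)=c$. By (ii), $\mu_t$ is generic and $y_l(t)$ has type $\{l,k\}$. For $s$ near $t$, the profiles $\mu_t$ and $\mu_s$ form a quiet move of that type, in either order. If this move changed the budget of $k$, Lemma \ref{blind} would make $\{l,k\}$ blind at one of them, contrary to (iii). So the set of $t\in(c,c^*]$ with $\varphi_k(\mu_t)=c$ is open in that interval. It is also closed and nonempty, so it is the whole interval.

For $t>c$ and $i\in L\setminus\{l\}$, the ballot $y_i(c)$ fits $\{i\}$ at $\varphi(\mu_t)$. Since $\mu_t$ is generic, we may transfer $\eta_i$ from $e_i$ to $y_i(c)$ for all these $i$ without changing the outcome. Letting $t\to c$ gives $v=\varphi(\mu_c)$ and $v_k=c$. Responsiveness, applied to the change from $\mu$ to $\mu_c$, gives $v_l<x_l$. This proves (\ref{target}).

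For $l\notin L\cup\{k\}$, property (i) gives $v_l+v_k=x_l+x_k$, so again $v_l<x_l$. Thus every project other than $k$ strictly loses. Then $v(B)\neq x(B)$ for all $B\in\T$, which contradicts (i). \qed
\end{proof}

\begin{proof}[of Theorem \ref{uncomp}]
Suppose that a quiet move of type $A$ has $x'\neq x$. Then $|A|\geq2$ by Lemma \ref{single}. In both profiles, let all voters of each type $\{l\}$ switch to $e_l$. The outcomes do not change, and the profiles become anchored. Choose $k$ with $x'_k>x_k$. Lemma \ref{blind} makes $A$ blind, contradicting Lemma \ref{noblind}. So no quiet move changes the outcome, and Lemma \ref{path} applies with $\mathcal S=\T$. \qed
\end{proof}

\section{Two Counterexamples}\label{app-examples}

\subsection{Without Responsiveness}

Let $m\geq4$. Give $1/m$ to each project $j\geq3$, and put $x_1=\frac1m+t$ and $x_2=\frac1m-t$. Here $t$ is the linear median \cite{JLPV}, on the interval $[-\frac1{2m},\frac1{2m}]$, of the numbers $(p_1-p_2)/2$ truncated to that interval.

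The rule is continuous and satisfies positive share. Each voter's utility is concave in $t$ and is maximized at her own number. As the linear median is uncompromising, the rule is SP.

If all voters report $(\frac12+s,\frac12-s,0,\dots,0)$ with $|s|$ small, then $t=s$. These ballots all have type $\{1,2\}$ at all of these outcomes. A rule generated by a grading map would give the same outcome for all such $s$. So this rule is not generated by one.

\subsection{Three Projects}

Let $m=3$, and define
\[
\begin{array}{lll}
\omega(\{1\})=(3,-2,-1),\quad&\omega(\{2\})=(-1,3,-2),\quad&\omega(\{3\})=(-2,-1,3),\\
\omega(\{1,2\})=(1,2,-3),\quad&\omega(\{2,3\})=(-3,1,2),\quad&\omega(\{1,3\})=(2,-3,1).
\end{array}
\]
The rule selects $x$ if
\[x=\Big(\frac13,\frac13,\frac13\Big)+\frac1{10}\sum_A\pi_A\,\omega(A)\]
for some $\pi$ that $\mu$ fits at $x$. Such an $x$ exists by Kakutani's theorem and lies in $\Delta^\circ$.

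By inspection, for all $j\neq k$, the difference $\omega_j(A)-\omega_k(A)$ is an increasing function of $\mathbf 1_A(j)-\mathbf 1_A(k)$. Suppose that $x$ and $x'$ are both selected, with $x'_j>x_j$ and $x'_k<x_k$. Every voter contributes weakly less to $x'_j-x'_k$ than to $x_j-x_k$, which is a contradiction. So the outcome is unique, and the rule is continuous because its graph is closed.

A profitable lie by a voter with peak $p$ must raise some $j$ with $p_j>x_j$ and lower some $k$ with $p_k<x_k$. Her truthful contribution to $x_j-x_k$ is then already maximal, and the same contradiction arises. So the rule is SP. It is responsive by the argument of Theorem \ref{sufficiency}(c), because $\omega_j(A)$ is maximized only by $A=\{j\}$.

Finally, equal weights on $\{1\}$ and $\{2,3\}$, and equal weights on $\{2\}$ and $\{1,3\}$, both have the support vector $(\frac12,\frac12,\frac12)\in K^\circ$. Yet
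\[\omega(\{1\})+\omega(\{2,3\})=(0,-1,1)\neq(1,0,-1)=\omega(\{2\})+\omega(\{1,3\}).\]
Profiles of extreme ballots realize the two corresponding outcomes, each with that support vector as the only element of $Z$. So the rule satisfies all four axioms and is not generated by a grading map.

\end{document}
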